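\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbf{RP}^1}
\newcommand{\bA}{\mathbf A}
\newcommand{\bF}{\mathbf F}
\newcommand{\G}{\mathsf G}
\newcommand{\U}{\mathsf U}
\newcommand{\mL}{\mathsf L}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\psld}{\mathsf{PSL}_2(\mathbb R)}
\newcommand{\g}{\mathfrak g}
\newcommand{\w}{\mathsf w}
\newcommand{\bb}{\mathsf b}
\newcommand{\q}{\mathsf q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
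\newcommand{\cQ}{\mathcal Q}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\d}{\mathrm d}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title[Weil--Petersson positive curves]{The Liouville action of Weil--Petersson positive curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Labourie, Toulisse and Wang attached a Liouville action to positive curves in flag manifolds and proved that it is finite for piecewise circles. We show that it extends to a finite continuous function on {\em Weil--Petersson} positive curves, for every positive structure and every dominant weight. This regularity is optimal outside an explicit list of cases of rank at most two. For hyperconvex curves, it is necessary and sufficient for absolute convergence. In rank two we obtain a closed formula, which shows that circles are the only minimizers for $\PSL_3(\R)$ and $\mathsf{PO}(2,2)$. For simple Hermitian groups of higher rank, the action is unbounded below.
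\end{abstract}
\maketitle

\section{Introduction}

The universal Liouville action of a Jordan curve, due to Leon Takhtajan and Lee-Peng Teo \cite{TT}, is finite exactly on Weil--Petersson curves. Yuliang Shen \cite{Shen} described their weldings $\varphi$ by the condition $\log\varphi'\in H^{1/2}$, and Christopher Bishop \cite{Bishop} gave many geometric descriptions. This action is a renormalized hyperbolic volume, by the work of Martin Bridgeman, Kenneth Bromberg, Franco Vargas Pallete and Yilin Wang \cite{BBVW}, which Dorian Martino \cite{Martino} extended to all Weil--Petersson curves. On the anti-de Sitter side, Farid Diaf, Alex Moriani, Rym Sma\"i, Graham Smith and Enrico Trebeschi \cite{DMSST} characterized the same class through maximal surfaces.

Fran\c cois Labourie, J\'er\'emy Toulisse and Yilin Wang \cite{LTW} derived a Lorentzian Liouville action from the $\mathcal W$-volume of anti-de Sitter space. Let $\bF$ be a flag manifold of a group $\G$, with a positive structure in the sense of Olivier Guichard and Anna Wienhard \cite{GW}, and let $\omega$ be a dominant weight. The crossratio of a positive curve $\gamma$ defines a metric $g_\gamma=\lambda e^fg_0$ on the annulus $\bA$ of pairs of distinct points of $\Rp$. Here $g_0$ is the de Sitter metric, and the constant $\lambda$ is such that $f=0$ for circles. The action $\cS(\lambda g_0,g_\gamma)$ of \cite{LTW} reads
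\begin{equation}\label{eq:LTW}
\cS(\gamma)=\frac12\int_\bA f\,\mu-\frac18\int_\bA f f_{xy}\,\d x\,\d y\ ,\qquad \mu=\frac{\d x\,\d y}{(x-y)^2}\ .
\end{equation}
The main result of \cite{LTW} is that $\cS$ is finite on piecewise circles and that circles are critical points. Our purpose is to find how much regularity the action needs, and to examine whether these critical points are minima.

\bigskip
\noindent{\sc Weil--Petersson curves.} The flags transverse to $\gamma(\infty)$ form a unipotent group. In this chart the curve has a left-invariant {\em velocity} $X(t)$, which lies in the closure of a homogeneous open cone $\Omega$. We call $\gamma$ {\em regular} if it is absolutely continuous and $X(t)\in\Omega$ almost everywhere. The cone carries an invariant distance $d$. For $p\geq2$, we say that a regular curve is {\em $p$-Weil--Petersson} if
\[
\cE_p(X)=\int_\bA d\big(X(x),X(y)\big)^p\,\mu<\infty\ ,
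\]
and we omit $p$ when $p=2$. For $\psld$ these curves form the $p$-integrable Teichm\"uller space, see Huaying Wei and Katsuhiko Matsuzaki \cite{WM}. The larger class of quasisymmetric maps has been generalized to positive curves in \cite{LT,RS}.

We call $\gamma$ {\em piecewise smooth} if it is $C^1$, has velocity in $\Omega$ everywhere, and is smooth on each of finitely many closed intervals covering $\Rp$. The piecewise circles of \cite{LTW} are examples. For such curves we rewrite \eqref{eq:LTW} as
\begin{equation}\label{eq:action}
\cS(\gamma)=\frac18\,\cQ(f)-\frac12\int_\bA(e^f-1-f)\,\mu\ ,\qquad \cQ(f)=4\pi^2\sum_{m,n\in\mathbb Z}mn\,|\hat f(m,n)|^2\ ,
\end{equation}
where $\hat f$ denotes Fourier coefficients on the torus $\Rp\times\Rp$. For a regular curve, we say that the action {\em converges absolutely} if both the integral and the series in \eqref{eq:action} do.

\begin{theo}[\sc Finiteness]\label{theo:finite}
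Let $(\G,\bF)$ be any positive flag manifold and $\omega$ any dominant weight. The action of every Weil--Petersson positive curve converges absolutely. It is the unique extension of \eqref{eq:LTW} from piecewise smooth curves that is continuous for the Weil--Petersson topology.
\end{theo}

The topology is that of $H^{1/2}$-convergence of velocities, see paragraph~\ref{sec:topology}. The theorem applies to all super-positive curves of class $C^{1,\beta}$ with $\beta>1/2$, and also to curves that are not $C^1$. It has the following converse.

\begin{theo}[\sc Characterization]\label{theo:converse}
Let $\G$ be split and let $\gamma$ be a regular positive curve in the full flag manifold. Then $\gamma$ is Weil--Petersson if and only if its action converges absolutely for every fundamental weight.

For $\G=\PSL_N(\R)$, that is for hyperconvex curves, $\gamma$ is Weil--Petersson if and only if its action converges absolutely for the first fundamental weight.
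\end{theo}

\bigskip
\noindent{\sc The critical exponent.} A simple factor on which $\omega$ vanishes plays no role, and in the next two theorems we assume there is none. We call $\omega$ {\em balanced} if it is Killing dual to a diagonal element of the $\mathfrak{sl}_2$ preserving a circle. We call $(\G,\bF,\omega)$ {\em exceptional} in the following cases:
\begin{itemize}
\item $\G$ is $\psld$ or $\psld\times\psld$,
\item $\G$ is split and simple of rank two, $\bF$ is its full flag manifold, and $\omega$ is balanced.
\end{itemize}

\begin{theo}[\sc Optimality]\label{theo:sharp}
The following holds if and only if $(\G,\bF,\omega)$ is not exceptional. There are piecewise smooth positive curves $\gamma_i$ with $|\cS(\gamma_i)|\to\infty$, whose velocities $X_i$ equal the constant velocity of a circle outside $[-1,1]$ and converge to it in $C^\beta$ for all $\beta<1/2$. In particular $\cE_p(X_i)\to0$ for all $p>2$.

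If $\bF$ is the Shilov boundary of a simple Hermitian group of tube type and rank at least two, we may arrange that $\cS(\gamma_i)\to-\infty$.
\end{theo}

Thus circles do not minimize the action in an Einstein universe of dimension at least three.

\bigskip
\noindent{\sc Rank two.} The situation is different for the examples treated in \cite{LTW}. Let $\G$ be split of rank two and $\bF$ its full flag manifold. The two fundamental weights give measures $\mu_i=e^{f_i}\mu$, and we set $z=\log(\mu_1/\mu_2)$. In Proposition~\ref{pro:formula} we find, for every weight, an explicit function $G$ such that Weil--Petersson curves satisfy
\begin{equation}\label{eq:rank2}
\cS(\gamma)=\frac14\int_\bA G(z)\,(\mu_1+\mu_2)\ .
\end{equation}
For convex curves in $\mathbf{RP}^2$ and positive curves in $\mathbf{Ein}^{1,1}$, with the crossratios used in \cite{LTW}, the action is respectively
\[
\frac18\int_\bA\log\frac{\mu_1}{\mu_2}\,(\mu_1-\mu_2)\qquad\text{and}\qquad
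\frac18\int_\bA\left(2\log\cosh\frac z2-\tanh^2\frac z2\right)(\mu_1+\mu_2)\ .
\]

\begin{theo}[\sc Rigidity]\label{theo:rank2}
Consider one of the following cases.
\begin{enumerate}
\item $\G=\psld\times\psld$ with any weight, or $\G=\PSL_3(\R)$ with a balanced weight. Set $p=4$.
\item $\G=\PSL_3(\R)$ with any other weight, or $\G$ is split of type $B_2$ or $G_2$ with a fundamental weight. Set $p=2$.
\end{enumerate}
Then $G\geq0$, so that \eqref{eq:rank2} defines $\cS(\gamma)\in[0,\infty]$ for every regular positive curve, independently of the parametrization. This action vanishes if and only if $\gamma$ is a reparametrized circle. It is finite if and only if $\gamma$ has a $p$-Weil--Petersson parametrization.
\end{theo}

We do not prove an analog of Theorem~\ref{theo:converse} for the other positive structures, and we do not determine the sign of the action for all groups and weights.

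\tableofcontents

\section{Positive curves and their metrics}

\subsection{Positive structures}
Let $\G$ be a connected semisimple Lie group with trivial center, viewed as a matrix group through the adjoint representation. Let $\bF$ be the flag manifold of a $\Theta$-positive structure. The set $\Theta$ of simple roots defines a grading $\g=\bigoplus\g_j$, with $\g_1=\bigoplus_{\theta\in\Theta}\mathfrak u_\theta$. Let $\U$, $\mL$, $\U^-$ be the connected subgroups with Lie algebras $\g_{>0}$, $\g_0$, $\g_{<0}$, and let $p_\infty$, $p_0$ be the flags fixed by $\U$, $\U^-$. A dot denotes conjugation or the adjoint action. The degree one part of the logarithm is a homomorphism $\pr:\U\to\g_1$. We use the following facts from \cite{GW}.
\begin{enumerate}
\item[(P1)] Each $\mathfrak u_\theta$ contains an $\mL$-invariant acute open convex cone $\Omega_\theta$. The group $\mL$ acts transitively on $\Omega=\prod\Omega_\theta$, with maximal compact stabilizers.
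\item[(P2)] The positive semigroup $\U_{>0}$ consists of the products $\exp(v_1)\cdots\exp(v_m)$ with $v_i\in\Omega_{\theta_i}$, for a fixed word $\theta_1\ldots\theta_m$ using all of $\Theta$. It is open in $\U$ and stable under left and right multiplication by its closure. The flags in $\U_{>0}\,p_0$ are transverse to $p_0$.
\item[(P3)] Fix $E=\sum E_\theta$ in $\Omega$. The $E_\theta$ are simple root vectors of a split subalgebra, which is simple if $\g$ is. Its principal triple $(E,H,\bar E)$ satisfies $\ad H=2j$ on $\g_j$, and $\exp E\in\U_{>0}$.
\end{enumerate}
The triple defines $\iota:\psld\to\G$ and the standard circle $t\mapsto\exp(tE)p_0$. Let $\hat\G$ be generated by $\G$ and the automorphisms of $\g$ acting trivially on $\g_0$ and by signs on the $\mathfrak u_\theta$. For $r\neq0$, let $\delta_r\in\hat\G$ act by $r^j$ on $\g_j$.

The closure $\overline\Omega$ orders $\g_1$. For $V\in\Omega$ put $|A|_V=\inf\{r: -rV\leq A\leq rV\}$, and write $|A|=|A|_E$. Let $d$ be the length metric of these norms, which is the Thompson metric. It is $\mL$-invariant, and
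\begin{equation}\label{eq:thompson}
e^{-d(V,W)}V\leq W\leq e^{d(V,W)}V\ ,\qquad d(V,W)\leq2|W-V|_V\ \text{ if }\ |W-V|_V\leq\tfrac12\ .
\end{equation}

\subsection{Velocities}
After applying an element of $\hat\G$, a positive curve takes the form
\[
\gamma(\infty)=p_\infty\ ,\qquad\gamma(t)=n(t)p_0\ ,\qquad n(s)^{-1}n(t)\in\U_{>0}\ \text{ for }s<t\ .
\]
By (P2) and acuteness, $\log u=\pr u+O(|\pr u|^2)$ for $u$ in $\U_{>0}$ with $\pr u$ small. So the velocity $X=n^{-1}\dot n$ lies in $\overline\Omega$ wherever it exists. The vectors of $\Omega$ are those of $\overline\Omega$ with an open $\mL$-orbit, so the condition $X(t)\in\Omega$ does not depend on which point of $\Rp$ is called $\infty$. It holds everywhere for the super-positive curves of \cite{LTW}. Since $\pr n$ is continuous and monotone, it is enough to check absolute continuity away from one point.

Conversely, let $X:\R\to\Omega$ be locally integrable. Its {\em development} is a solution of $\dot n=nX$. Set
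\[
\nu(x,y)=\delta_{1/(y-x)}\cdot\big(n(x)^{-1}n(y)\big)\ .
\]
This is the increment on $[0,1]$ of the development of $s\mapsto X(x+s(y-x))$. It belongs to $\U_{>0}$. Indeed, all increments lie in the closure of $\U_{>0}$, by approximation with step functions. Short increments at a Lebesgue point are dilates of elements close to $\exp\Omega\subset\U_{>0}$, and (P2) concludes. Differentiating the definition gives
\begin{equation}\label{eq:dnu}
\begin{gathered}
(y-x)\,\nu_x=\tfrac12[H,\nu]-X(x)\nu\ ,\qquad (y-x)\,\nu_y=\nu X(y)-\tfrac12[H,\nu]\ ,\\
(y-x)\,\nu_{xy}=\nu_y+\nu_xX(y)-\tfrac12[H,\nu_x]\ .
\end{gathered}
\end{equation}
In the first line, the right-hand sides vanish when $\nu=\exp E$ and $X=E$.

We call $X$ {\em tame} if it is smooth and equal to a single constant outside a compact set. It then develops into a piecewise smooth positive curve, made near $\infty$ of two circle arcs with the same tangent vector.

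\subsection{The Toda equation}
Let $\w=\iota(t\mapsto-1/t)$, and denote conjugation by $\w$ with a superscript. Thus $E^\w=-\bar E$ and $\delta_r^\w=\delta_{1/r}$. If $u\in\U$ and $up_0$ is transverse to $p_0$, we have a Gauss decomposition
\[
\w u\in j(u)\,l(u)\,\U^-\ ,
\]
with $j(u)$ in $\U$ and $l(u)$ fixing $p_0$ and $p_\infty$. The maps $j$ and $l$ are smooth, $j$ is an involution, $j(\exp E)=\exp(-E)$ and $l(\exp E)=1$. By connectedness $l(\U_{>0})\subset\mL$. For $a$ in $\mL$ or $a=\delta_r$,
\begin{equation}\label{eq:equiv}
j(a\cdot u)=a^\w\cdot j(u)\ ,\qquad l(a\cdot u)=a^\w\,l(u)\,a^{-1}\ .
\end{equation}
If a path $u$ has velocity $W\in\g_1$, then $j(u)$ has velocity $l(u)\cdot W$. To see this, differentiate the decomposition and keep the terms of positive degree.

For $V\in\Omega$ put $V^*=l(\exp V)\cdot V$. Then $E^*=E$ and $(a\cdot V)^*=a^\w\cdot V^*$, so that $V\mapsto V^*$ is Lipschitz for $d$. Given $X$, we define
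\[
\ell(x,y)=l(\nu(x,y))\ ,\qquad Y_x(y)=\ell(x,y)\cdot X(y)\ ,\qquad\Xi(x,y)=[X(x)^\w,Y_x(y)]\ .
\]
The next lemma is the classical solution of Toda systems by Gauss decomposition, see Razumov and Saveliev \cite{Toda}.

\begin{lemma}[\sc Toda equation]
With $u=n(x)^{-1}n(y)$, we have
\begin{equation}\label{eq:toda}
\ell_x\ell^{-1}=[\pr j(u),X(x)^\w]-\frac H{y-x}\ ,\qquad\partial_y(\ell_x\ell^{-1})=-\frac{\Xi-H}{(x-y)^2}\ .
\end{equation}
\end{lemma}
\begin{proof}
We have $\partial_x(\w u)(\w u)^{-1}=-X(x)^\w$. Conjugating by $j(u)^{-1}$ and taking the degree zero part gives $\partial_xl(u)\,l(u)^{-1}=[\pr j(u),X(x)^\w]$. By \eqref{eq:equiv}, $l(u)=\exp(-\log|y-x|\,H)\,\ell$, whence the first identity. The second follows because $\partial_y\pr j(u)=l(u)\cdot X(y)=Y_x(y)/(x-y)^2$.
\end{proof}

\subsection{The crossratio metric}
A dominant weight $\omega$ is a nonzero combination, with nonnegative coefficients, of the fundamental weights $\omega_\theta$ for $\theta\in\Theta$. It is the differential of a positive character $\chi_\omega$ of $\mL$. Put $\tau(x,y)=\chi_\omega(l(u))^{-1}$, where $u=n(x)^{-1}n(y)$. For the weight of a proximal representation, $\tau$ is the absolute value of the extreme matrix coefficient of $u$. Hence the crossratio of $\gamma$ is the alternating product of $\tau$ over the corners of a rectangle, and its area density is $\partial_x\partial_y\log\tau$. Exchanging $x$ and $y$ replaces $\omega$ by its image under the opposition involution, and does not change \eqref{eq:action}.

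Define a bilinear form on $\g_1$ and a constant by
\[
\bb(V,W)=\omega([V^\w,W])\ ,\qquad\lambda=\bb(E,E)=\omega(H)>0\ .
\]
We have $\bb(a\cdot V,a^\w\cdot W)=\bb(V,W)$ for $a\in\mL$. By \eqref{eq:toda}, the area form of the crossratio is $\bb(X(x),Y_x(y))\,\mu$.

Positive quadruples have crossratio greater than one \cite{BGLPW}, so this form is nonnegative. Take $X$ equal to $V$ near $0$, to $W$ near $1$ and to $E$ elsewhere, and shrink the two neighborhoods. This gives $\bb\geq0$ on $\Omega\times\Omega$, and then $\bb>0$ by \eqref{eq:thompson}. Setting $\phi=\log(\bb/\lambda)$, the conformal factor is therefore
\begin{equation}\label{eq:f}
f(x,y)=\phi\big(X(x),Y_x(y)\big)\ ,\qquad\lambda e^f=\omega(\Xi)\ .
\end{equation}
If $|A|_V\leq1$ and $|B|_W\leq1$, then $\bb(V+A,W\pm B)+\bb(V-A,W\mp B)\geq0$. It follows that for all $A$ and $B$
\begin{equation}\label{eq:b}
|\bb(A,B)|\leq|A|_V\,|B|_W\,\bb(V,W)\ .
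\end{equation}
Thus $\phi$ is $1$-Lipschitz in each variable, and its mixed derivative is bounded by $2$, so that
\begin{equation}\label{eq:phi}
|\phi(V,W)-\phi(V',W)-\phi(V,W')+\phi(V',W')|\leq2\,d(V,V')\,d(W,W')\ .
\end{equation}

\subsection{The distortion}\label{sec:distortion}
Choose $a\in\mL$ with $a\cdot X(x)=E$. The {\em distortion} of $\gamma$ is
\[
Z(x,y)=a^\w\cdot Y_x(y)\ ,\quad\text{so that}\quad f=\phi(E,Z)\ ,\quad d(Z,E)=d(Y_x(y),X(x)^*)\ .
\]
In the parameter $s=1/(x-y)$, it is the velocity of the curve
\begin{equation}\label{eq:moved}
\w\,a\,n(x)^{-1}\gamma(y)=j(a\cdot u)\,p_0\ .
\end{equation}
Note that $\mu=\d x\,\d s$.

The curve \eqref{eq:moved} has the same tangent vector at $s=\infty$ as the standard circle. An element of $\hat\G$ fixing this vector is the product of an element of $\U$, which does not change velocities, and of an element centralizing $\iota$, which preserves $E$ and $\Omega$. An affine change of $s$ is compensated by an element of $\iota(\psld)$. Hence $|Z-E|$ and $d(Z,E)$ are functions on $\bA$ that do not depend on the chart.

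For the full flag manifold of a split group, index the simple roots $\theta_i$, coroots $H_i$ and fundamental weights $\omega_i$ by integers, and write $H=\sum r_iH_i$. Let $f_i$ be the conformal factor for $\omega_i$, and $\mu_i=e^{f_i}\mu$. Since $\Xi=[Z,\bar E]$, we get
\begin{equation}\label{eq:split}
Z=\sum_ie^{f_i}E_i\ ,\qquad-(f_i)_{xy}\,\d x\,\d y=\sum_j\theta_i(H_j)\,r_j\,(\mu_j-\mu)\ .
\end{equation}
The second identity is \eqref{eq:toda}, because $f_i-\theta_i(\log\ell)$ is the sum of a function of $x$ and a function of $y$.

\section{The Liouville action}

We check that \eqref{eq:action} extends the definition of \cite{LTW}. As there, the ends of the smooth pieces of a curve are called turning points.

\begin{proposition}\label{pro:smooth}
Let $\gamma$ be piecewise smooth. Then $f$ is Lipschitz on the torus, $f\in L^1(\mu)$, the distribution $f_{xy}$ is an integrable function, and
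\begin{equation}\label{eq:area}
\int_\bA(e^f-1)\,\mu=0\ .
\end{equation}
Consequently \eqref{eq:LTW} and \eqref{eq:action} converge absolutely and are equal.
\end{proposition}
\begin{proof}
In any chart $X$ is locally Lipschitz. So are $\nu$ and $f$, including along the diagonal, where $f=\phi(X,X^*)=0$. If $x$ and $y$ lie in the same piece, then $\ell$ and $f$ are smooth up to the diagonal, and \eqref{eq:toda} shows that $f=O(|x-y|^2)$. If $x$ and $y$ lie on either side of a turning point, then $f=O(|x-y|)$, and $f_{xy}=O(|x-y|^{-1})$ by \eqref{eq:dnu}. The function $|x-y|^{-1}$ is integrable on such a corner. When $x$ is not a turning point, $f_x(x,\cdot)$ is Lipschitz, so $f_{xy}$ has no singular part.

Fix such an $x$. By \eqref{eq:toda}, $\lambda(e^f-1)/(x-y)^2=-\partial_y\,\omega(\ell_x\ell^{-1})$. The function $\ell_x\ell^{-1}$ is continuous at $y=x$. It tends to $0$ as $y\to\pm\infty$, since then $j(u)p_0=\w up_0\to p_0$. Integrating in $y$ proves \eqref{eq:area}. Finally $-\int ff_{xy}=\int f_xf_y=\cQ(f)$ by Parseval's identity.
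\end{proof}

Suppose a tame velocity depends smoothly on a parameter and is unchanged outside a fixed compact set. The same bounds then hold, uniformly, for the derivative of $f$ with respect to this parameter.

For a function $f$ on the torus, write
\[
\boxplus f(x,x',y,y')=f(x,y)-f(x',y)-f(x,y')+f(x',y')\ .
\]
Applying Douglas' formula for the $H^{1/2}$ norm in each variable gives
\begin{equation}\label{eq:douglas}
16\pi^4\sum_{m,n}|mn|\,|\hat f(m,n)|^2=\int_{\bA\times\bA}|\boxplus f|^2\ \mu(x,x')\,\mu(y,y')\ .
\end{equation}
So $\cQ$ is continuous for the seminorm $\|\boxplus f\|_2$. It is M\"obius invariant, since the seminorm is and smooth functions are dense.

\section{Weil--Petersson curves}

\subsection{Dyadic estimates}
Let $p\geq2$. We say that $X:\R\to\Omega$ is {\em dominated} by $D\in L^p(\mu)$ if $d(X(x),X(y))\leq D(x,y)$ almost everywhere. The letters $I$ and $J$ denote dyadic intervals, and $\hat I$ is the concentric interval of length $7|I|$. Norms of functions on $\hat I$ are taken for the normalized Lebesgue measure.

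The following lemma is of John--Nirenberg type. Its last assertion is close to a result of Ha\"im Brezis and Hoai-Minh Nguyen \cite{BN}.

\begin{lemma}\label{lem:dyadic}
Given $D\in L^p(\mu)$, there are functions $\beta_I\geq0$ on $\hat I$ such that
\begin{enumerate}
\item $\sum_I\|\beta_Ie^{A\beta_I}\|_q^p<\infty$ for all $A\geq0$ and $1\leq q<\infty$,
\item for every $X$ dominated by $D$, there are $c_I\in\Omega$ with $d(X,c_I)\leq\beta_I$ almost everywhere on $\hat I$.
\end{enumerate}
Moreover, if $X$ is measurable and $\min(1,d(X(x),X(y)))$ belongs to $L^p(\mu)$, then $\cE_p(X)<\infty$.
\end{lemma}
\begin{proof}
Let $m_I$ be the mean of $D$ on $\hat I\times\hat I$. By Jensen's inequality $\sum m_I^p\leq C\int D^p\mu$. Choose a value $c_I$ of $X$ such that $d(X,c_I)$ has mean at most $m_I$ on $\hat I$. If $J\subset\hat I$ has length $|I|$ or $|I|/2$, averaging over $J$ gives
\begin{equation}\label{eq:chain}
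d(c_I,c_J)\leq14(m_I+m_J)\ .
\end{equation}
For almost every $t$, $c_J$ tends to $X(t)$ as $J$ shrinks to $t$. So item (2) holds with
\[
\beta_I=28\Big(m_I+\sum_{J\subset\hat I,\ |J|\leq|I|}m_J\mathbf 1_J\Big)\ .
\]
Let $m_{I,k}$ be the $\ell^p$ norm of the $m_J$ with $J\subset\hat I$ and $|J|=2^{-k}|I|$. For $q\geq p$,
\[
\|\beta_I\|_q\leq C\sum_{k\geq0}2^{-k/q}m_{I,k}\ .
\]
Since $\sum_Im_{I,k}^p=7\sum m_J^p$, the norms $\|\beta_I\|_q$ are $p$-summable. Since $\sum_km_{I,k}^p\leq\sum m_J^p$, H\"older's inequality gives $\|\beta_I\|_q\leq Cq^{1-1/p}$, with $C$ independent of $I$ and $q$. Expanding the exponential, $e^{A\beta_I}$ has bounded mean for each $A$. Item (1) follows by Cauchy--Schwarz.

For the last assertion, start the same argument with the distance $\min(1,d)$. The right side of \eqref{eq:chain} is less than one for all but finitely many pairs. After increasing finitely many $m_I$, inequality \eqref{eq:chain} thus holds for $d$. We conclude as before, and $\cE_p(X)\leq C\sum\|\beta_I\|_p^p$.
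\end{proof}

In particular a dominated map is locally integrable. We set
\[
b_I=\|e^{\beta_I}-1\|_4\ ,\qquad\zeta_I=b_I+e^{\beta_I}-1\ ,\qquad R_I=\{(x,y)\in\hat I^2:|x-y|\geq|I|/2\}\ .
\]
Then $\sum b_I^p<\infty$. Let $I(x,y)$ be the dyadic interval $I$ containing $x$ with $|I|\leq|x-y|<2|I|$, so that $(x,y)\in R_{I(x,y)}$. We {\em normalize at $I$} by making $|I|=1$ with an affine change of variable, and $c_I=E$ with an element of $\mL$.

\begin{lemma}[\sc Local estimates]\label{lem:local}
Let $X$ be dominated by $D\in L^p(\mu)$. After normalization at $I$, the set $\nu(R_I)$ lies in a compact subset of $\U_{>0}$ independent of $I$. On $R_I$, and for $t\in\hat I$,
\begin{gather}
|\nu_x|\leq C\zeta_I(x)\ ,\quad|\nu_y|\leq C\zeta_I(y)\ ,\quad|\nu_{xy}|\leq C\big(\zeta_I(x)+\zeta_I(y)+\zeta_I(x)\zeta_I(y)\big)\ ,\label{eq:loc1}\\
d\big(Y_x(y),X(t)^*\big)\leq C\big(b_I+\beta_I(y)+\beta_I(t)\big)\ .\label{eq:loc2}
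\end{gather}
Consequently there is a function $\Phi$ on $\bA$ with
\begin{equation}\label{eq:Phi}
|f|\leq d(Z,E)\leq\Phi\ ,\qquad\int_\bA\Phi^pe^{A\Phi}\mu<\infty\quad\text{for all }A\ .
\end{equation}
The compact set, $C$ and $\Phi$ can be chosen uniformly along a sequence of maps dominated by $D$ and converging almost everywhere in $\Omega$.
\end{lemma}
\begin{proof}
We have $|X-E|\leq e^{\beta_I}-1$ on $\hat I$, and the $b_I$ are bounded. Gronwall's lemma gives $|\nu-\exp E|\leq Cb_I$ on $R_I$. This proves the compactness statement for all but finitely many $I$. For the others, $\nu$ is continuous on $R_I$ with values in $\U_{>0}$. Along a sequence as in the statement, the $c_I$ stay bounded and the maps converge in $L^1(\hat I)$, so $\nu$ converges uniformly on each of these finitely many $R_I$.

Now \eqref{eq:loc1} follows from \eqref{eq:dnu}. Compactness gives $d(\ell\cdot E,E)\leq Cb_I$, and \eqref{eq:loc2} is the triangle inequality through $\ell\cdot E$ and $E$. Finally take $\Phi=C(b_I+\beta_I(x)+\beta_I(y))$ with $I=I(x,y)$, and use Lemma~\ref{lem:dyadic}.
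\end{proof}

\subsection{An invariant description}
We now recover the velocity from the distortion. The outcome is analogous to Simon Blatt's description of curves of finite M\"obius energy \cite{Blatt}. Let $\bar X(x,y)$ be the mean of $X$ between $x$ and $y$.

\begin{lemma}[\sc Three points]\label{lem:three}
There are positive constants $\eta_0$ and $C$ with the following property. Let $\gamma$ be regular, fix $x$, and view $Z$ as a function of $s=1/(x-y)$. Let $\sigma(s)$ be locally absolutely continuous, with $\sigma(0)=0$ and $\dot\sigma>0$ almost everywhere. Put
\[
\eta(s)=\frac1{\sigma(s)}\int_0^s|Z/\dot\sigma-E|\,\d\sigma\ .
\]
If $\eta(s)\leq\eta_0$, then $d\big(\frac{\sigma(s)}s\bar X(x,y),X(x)\big)\leq C\eta(s)$.
\end{lemma}
\begin{proof}
Since $\gamma(\infty)=p_\infty$, the path $j(a\cdot u)$ in \eqref{eq:moved} passes through the identity at $s=0$. Its velocity in the parameter $\sigma$ is $Z/\dot\sigma$. Therefore $j(a\cdot u)=\delta_\sigma\cdot(\exp E+O(\eta))$. Applying the involution $j$ gives $a\cdot u=\delta_{1/\sigma}\cdot(\exp(-E)+O(\eta))$. Since $\pr u=-\bar X/s$, we get $\frac\sigma s\,a\cdot\bar X=E+O(\eta)$, and $E=a\cdot X(x)$.
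\end{proof}

\begin{proposition}\label{pro:invariant}
A regular curve is $p$-Weil--Petersson if and only if
\begin{equation}\label{eq:invariant}
\int_\bA\min\big(|Z-E|,|Z-E|^p\big)\,\mu<\infty\ .
\end{equation}
\end{proposition}
\begin{proof}
The condition is necessary by \eqref{eq:Phi}. Assume it, and apply Lemma~\ref{lem:three} with $\sigma=s$. Split $|Z-E|$ according to whether it is at most one or not. The first part is handled by Hardy's inequality in $L^p(\d s)$. The second contributes at most $M/|s|$ to $\eta$, where $M$ is its integral in $s$, and $\int\min(1,M/|s|)^p\,\d s=CM$. Integrating in $x$, we find that $\min(1,d(\bar X,X(x)))$ is in $L^p(\mu)$. As $\bar X$ is symmetric, so is $\min(1,d(X(x),X(y)))$. Lemma~\ref{lem:dyadic} concludes.
\end{proof}

\begin{corollary}
The $p$-Weil--Petersson class does not depend on the choice of $\infty$. It contains the super-positive curves of class $C^{1,\beta}$ for $1/p<\beta\leq1$, and the piecewise smooth curves.
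\end{corollary}
\begin{proof}
Condition \eqref{eq:invariant} is independent of the chart. For the curves mentioned, $X$ is locally H\"older in every chart. Hence $|Z-E|$ is continuous on $\bA$ and is $O(|x-y|^\beta)$ near the diagonal, with $\beta=1$ in the piecewise smooth case.
\end{proof}

We shall also need a version that ignores the parametrization. In the split case, let $\mathsf t$ be the mean of the coordinates in the basis $(E_i)$. By \eqref{eq:split}, the integral
\[
\mathcal J_p(\gamma)=\int_\bA|Z/\mathsf t(Z)-E|^p\ \mathsf t(Z)\,\mu
\]
involves only the crossratio measures $\mu_i$, so it is invariant under reparametrization.

\begin{proposition}\label{pro:unparam}
If $\gamma$ is regular and $\mathcal J_p(\gamma)<\infty$, then $\gamma$ has a $p$-Weil--Petersson parametrization. If $\mathcal J_p(\gamma)=0$, then $\gamma$ is a reparametrized circle.
\end{proposition}
\begin{proof}
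Reparametrize so that $\mathsf t(X)=1$, and use Lemma~\ref{lem:three} with $\dot\sigma=\mathsf t(Z)$. The new parameter and $\sigma$ both run over $\R$, since the corresponding paths leave every compact subset of $\U$ at both ends. Suppose $\eta\leq\eta_0$. Applying $\mathsf t$ to \eqref{eq:thompson} gives $|\log(\sigma/s)|\leq C\eta$. Hence $d(\bar X,X(x))\leq2C\eta$ and, after decreasing $\eta_0$, $|s|\leq2|\sigma|$.

Let $\eta^*(s)=\sup_{r\geq1}\eta(rs)$. For $t<\eta_0$, the set $\{\eta^*>t\}$ meets each half-line in an interval issued from $0$, beyond which $|s|\leq2|\sigma|$. So its length in $s$ is at most twice its length in $\sigma$. By the Hardy--Littlewood maximal inequality,
\[
\int\min(\eta^*,\eta_0)^p\,\d s\leq2\int(\eta^*)^p\,\d\sigma\leq C\int|Z/\mathsf t(Z)-E|^p\,\d\sigma\ .
\]
Integrating in $x$ gives $\int\min(1,d(X(x),X(y)))^p\mu\leq C\mathcal J_p(\gamma)$. Both assertions follow, the first by Lemma~\ref{lem:dyadic}.
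\end{proof}

\subsection{The Weil--Petersson topology}\label{sec:topology}
We say that $X_i$ converges to $X$ if it does so locally in measure and $d(X_i(x),X_i(y))$ converges to $d(X(x),X(y))$ in $L^2(\mu)$. This topology is metrizable. In the split case it is $H^{1/2}$-convergence of the logarithms of the coordinates. A convergent sequence has a subsequence that converges almost everywhere and is dominated by a single $D\in L^2(\mu)$.

\begin{lemma}\label{lem:dense}
Tame velocities are dense.
\end{lemma}
\begin{proof}
By (P1), $\Omega$ is a Hadamard manifold for an invariant distance $d'$, which is bi-Lipschitz to $d$. Barycenters in $(\Omega,d')$ are $1$-Lipschitz for the $L^1$-Wasserstein distance \cite{Sturm}. View $X$ as a map on the circle, and average its rotations, in the sense of barycenters, against a smooth approximate identity. We obtain Lipschitz maps $X_i$ converging to $X$ almost everywhere. The function $d'(X_i(x),X_i(y))$ is bounded by the corresponding average of rotations of $d'(X(x),X(y))$, and these averages converge in $L^2(\mu)$. Hence $X_i\to X$.

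Finally, a Lipschitz map is a uniform limit of uniformly Lipschitz smooth maps that are constant near $\infty$. Dominated convergence applies to these.
\end{proof}

\section{Finiteness}

Theorem~\ref{theo:finite} rests on the following estimate.

\begin{proposition}\label{pro:mixed}
Let $X$ be dominated by $D\in L^2(\mu)$. Then $|\boxplus f|$ is bounded by a function in $L^2(\mu\otimes\mu)$ that depends only on $D$, $\omega$, and the compact set and constant of Lemma~\ref{lem:local}.
\end{proposition}
\begin{proof}
Put $r=|x-x'|$ and $r'=|y-y'|$. Exchanging the two variables only changes the weight, so we may assume $r\leq r'$. For fixed $x$ and $x'$, let
\[
g(y)=\phi\big(X(x'),Y_x(y)\big)-\phi\big(X(x'),Y_{x'}(y)\big)\ .
\]
By \eqref{eq:f} and \eqref{eq:phi},
\begin{equation}\label{eq:two}
|\boxplus f|\leq2D(x,x')\,d\big(Y_x(y),Y_x(y')\big)+|g(y)-g(y')|\ .
\end{equation}
The quantities in \eqref{eq:two} and the measure $\mu$ are unchanged by normalization.

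\medskip
\noindent{\sc First step:} the region $r'\leq|x-y|/4$.

Normalize at $I=I(x,y)$. The rectangle with corners $(x,y)$ and $(x',y')$ lies in $R_I$. By H\"older's inequality, the integral of $\zeta_I$ over a subinterval of $\hat I$ of length $\rho$ is at most $Cb_I\rho^{3/4}$.

By \eqref{eq:thompson} and \eqref{eq:loc1}, the path $t\mapsto\ell(x,t)\cdot X(y)$ has speed at most $Ce^{2\beta_I(y)}\zeta_I(t)$. Hence
\begin{equation}\label{eq:near1}
d\big(Y_x(y),Y_x(y')\big)\leq D(y,y')+Ce^{2\beta_I(y)}\,b_I\,r'^{3/4}\ .
\end{equation}

Next put $V_u=(l(u)^\w)^{-1}\cdot X(x')$, so that $\phi(X(x'),l(u)\cdot W)=\phi(V_u,W)$. For $u$ in our compact subset of $\U_{>0}$, the first two derivatives of $V_u$ in exponential coordinates are at most $Ce^{2\beta_I(x')}$ in the norm $|\cdot|_{V_u}$. Consider
\[
\Gamma(u,W)=\partial_u\phi(V_u,W)=\bb(\partial_uV_u,W)/\bb(V_u,W)\ .
\]
By \eqref{eq:b}, $\Gamma$, $\partial_u\Gamma$ and the Lipschitz constant of $\Gamma$ in $W$ are at most $Ce^{4\beta_I(x')}$, uniformly in $W\in\Omega$. Since
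\[
g(y)=\int_{x'}^x\Gamma\big(\nu(t,y),X(y)\big)\,\nu_x(t,y)\,\d t\ ,
\]
we get from \eqref{eq:loc1}
\begin{equation}\label{eq:g}
|g(y)|\leq Ce^{4\beta_I(x')}\,b_I\,r^{3/4}\ .
\end{equation}
This bound only requires $r\leq|x-y|/4$. In the integral, now replace $X(y)$ by $X(y')$, and then move the second argument of $\nu$ from $y$ to $y'$. Using the three bounds in \eqref{eq:loc1}, we obtain
\begin{equation}\label{eq:near2}
|g(y)-g(y')|\leq Ce^{4\beta_I(x')}\,b_I\,r^{3/4}\big(D(y,y')+r'^{3/4}\big)\ .
\end{equation}

The integral of $e^{8\beta_I(x')}r^{3/2}\mu(x,x')$ over $\hat I^2$ is bounded independently of $I$. Insert \eqref{eq:near1} and \eqref{eq:near2} in \eqref{eq:two}. One term is $2D(x,x')D(y,y')$, which is square integrable. The squares of the others have integral at most $Cb_I^2(1+\int D^2\mu)$ on the set where $I(x,y)=I$. This is summable over $I$.

\medskip
\noindent{\sc Second step:} the region $r'>|x-y|/4$.

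Here $5r'\geq\max(|x-y|,|x-y'|,r)$. So, for fixed $x$ and $x'$ and any function $k$, the integral of $(k(y)^2+k(y')^2)\,\mu(y,y')$ over this region is at most
\begin{equation}\label{eq:far}
C\int_\R\frac{k(y)^2}{|x-y|+r}\,\d y\ .
\end{equation}

For the first term of \eqref{eq:two}, take $k(y)=d(Y_x(y),X(y)^*)$. We have
\[
d\big(Y_x(y),Y_x(y')\big)\leq k(y)+CD(y,y')+k(y')\ .
\]
By \eqref{eq:loc2}, the integral \eqref{eq:far} is at most $C\sum_{I\ni x}b_I^2$, which is bounded independently of $x$. Thus the first term of \eqref{eq:two} is square integrable.

For the second term, take $k=g$. We must integrate \eqref{eq:far} against $\mu(x,x')$. By \eqref{eq:g}, the part where $r\leq|x-y|/4$ contributes at most $C\sum b_I^2$. On the remaining part, $|x-y|$ and $|x'-y|$ are less than $5r$, and
\[
|g(y)|\leq|f(x,y)|+D(x,x')+|f(x',y)|\leq\Phi(x,y)+D(x,x')+\Phi(x',y)\ .
\]
The middle term contributes at most $C\int D^2\mu$. Each of the other two contributes at most $C\int\Phi^2\mu$, because $\int_{5r>|x-y|}r^{-3}\,\d r=C|x-y|^{-2}$.

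All the majorants used depend only on the data in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:finite}]
We have $0\leq e^f-1-f\leq\Phi^2e^\Phi$, so the integral in \eqref{eq:action} converges by \eqref{eq:Phi}. The series converges absolutely by \eqref{eq:douglas} and Proposition~\ref{pro:mixed}.

Let $X_i\to X$. To prove continuity we may pass to a subsequence that is dominated and converges almost everywhere. It converges in $L^1_{\rm loc}$ by Lemma~\ref{lem:dyadic}, so the conformal factors converge almost everywhere. The majorants of $f$ and $\boxplus f$ are uniform along the sequence. By dominated convergence, both terms of \eqref{eq:action} converge.

The extension agrees with \eqref{eq:LTW} by Proposition~\ref{pro:smooth}, and is unique by Lemma~\ref{lem:dense}.
\end{proof}

\section{Split groups of rank two}

\subsection{A closed formula}
We use the notation of \eqref{eq:split}. Up to order, $(r_1,r_2)$ is $(1,1)$, $(2,2)$, $(3,4)$ or $(6,10)$ in types $A_1\times A_1$, $A_2$, $B_2$ or $G_2$. Since $\theta_i(H)=2$, the Toda equations read, for $\{i,j\}=\{1,2\}$,
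\begin{equation}\label{eq:toda2}
-(f_i)_{xy}\,\d x\,\d y=2(\mu_i-\mu)+2(r_i-1)(\mu_i-\mu_j)\ .
\end{equation}
Put $K=r_1+r_2-2$, and choose $\pi_1+\pi_2=1$ with $\pi_1(r_1-1)=\pi_2(r_2-1)$. In type $A_1\times A_1$ this choice is free. In the other types $K\pi_2=r_1-1$.

\begin{lemma}\label{lem:null}
If $X$ is tame, then $\sum_i\pi_i\int_\bA f_i\,(\mu_i+\mu)=0$.
\end{lemma}
For $\psld$, this is the vanishing of the action between uniformizing metrics proved in \cite{LTW}.
\begin{proof}
By \eqref{eq:area}, the sum equals $\sum\pi_i\int\big(f_i(e^{f_i}+1)-2(e^{f_i}-1)\big)\mu$. Deform $X$ affinely to its value at infinity. The derivative along this deformation is
\[
\sum_i\pi_i\int_\bA\big(f_i\,\dot\mu_i-\dot f_i\,(\mu_i-\mu)\big)\ .
\]
Inverting \eqref{eq:toda2} gives $\pi_i(\mu_i-\mu)=\sum_jM_{ij}(f_j)_{xy}\,\d x\,\d y$, where the constant matrix $M$ is symmetric by our choice of $\pi_i$. Two integrations by parts on the torus, justified by Proposition~\ref{pro:smooth} and the remark after it, show that the derivative vanishes. For constant $X$ the sum is zero.
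\end{proof}

For a general weight, $e^f=\kappa_1e^{f_1}+\kappa_2e^{f_2}$, where $\kappa_i=r_i\,\omega(H_i)/\lambda$ are nonnegative with sum one. In the simple types, $\omega$ is balanced exactly when $\kappa_i=\pi_i$. We set
\[
a=\kappa_1-\pi_1\ ,\quad b=\kappa_1\kappa_2\ ,\quad c=\kappa_1-\kappa_2\ ,\quad T(z)=\tanh\frac z2\ ,\quad v(z)=\frac{2bT}{1+cT}\ .
\]
Let $\varkappa=a+bc$ in types $B_2$ and $G_2$, and $\varkappa=0$ in types $A_1\times A_1$ and $A_2$.

\begin{proposition}[\sc Closed formula]\label{pro:formula}
Formula \eqref{eq:rank2} holds for all Weil--Petersson curves, with
\begin{equation}\label{eq:G}
G(z)=\varkappa\,(z-2T)+\int_0^zv^2\,T\,(2+cT)+K\,T\int_0^z(a+v)^2\ .
\end{equation}
\end{proposition}
\begin{proof}
We have $|G(z)|\leq Cz^2$ and $|f_i|\leq\Phi$. So both sides of \eqref{eq:rank2} are continuous, and we may assume that $X$ is tame. Put $\bar f=\pi_1f_1+\pi_2f_2$ and $\bar\mu=\pi_1\mu_1+\pi_2\mu_2$. Then
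\[
f=\bar f+\chi(z)\ ,\qquad\chi(z)=\log(\kappa_1e^{\pi_2z}+\kappa_2e^{-\pi_1z})\ ,\qquad\chi'=a+v\ .
\]
By \eqref{eq:toda2}, $-\bar f_{xy}\,\d x\,\d y=2(\bar\mu-\mu)$ and $-z_{xy}\,\d x\,\d y=(2+2K)(\mu_1-\mu_2)$. Let $P(z)=\int_0^z\chi'^2$. Integrating by parts,
\[
8\cS=\int_\bA\big(4f\mu+f_xf_y\,\d x\,\d y\big)=\int_\bA\Big(2\bar f(\bar\mu+\mu)+4\chi\bar\mu+(2+2K)P\,(\mu_1-\mu_2)\Big)\ .
\]
Lemma~\ref{lem:null} says that $\int\bar f(\bar\mu+\mu)=-\pi_1\pi_2\int z(\mu_1-\mu_2)$. The identity $\chi''=(\pi_1+\chi')(\pi_2-\chi')$ integrates to
\[
P=\pi_1\pi_2z+(\pi_2-\pi_1)\chi-v\ .
\]
Substitute these two relations, and subtract $4a\int(\mu_1-\mu_2)$, which vanishes by \eqref{eq:area}. As $\mu_1-\mu_2=T(\mu_1+\mu_2)$, we obtain
\[
4\cS=\int_\bA\big(\chi-(2a+v)T+KTP\big)(\mu_1+\mu_2)\ .
\]
Using $T'=(1-T^2)/2$, $v'=b(1-T^2)/(1+cT)^2$ and $1-c^2=4b$, we compute
\begin{align*}
\big(\chi-(2a+v)T\big)'&=aT^2+\frac{bT^2(c+2T+cT^2)}{(1+cT)^2}\\&=(a+bc)T^2+v^2T(2+cT)\ .
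\end{align*}
Since $\int_0^zT^2=z-2T$, this proves the formula with $a+bc$ in place of $\varkappa$.

In type $A_1\times A_1$ we choose $\pi_1$ so that $a+bc=0$. In type $A_2$, exchanging $x$ and $y$ exchanges $\mu_1$ and $\mu_2$, so the odd function $z-2T$ has integral zero.
\end{proof}

\subsection{Rigidity}
\begin{proof}[Proof of Theorem~\ref{theo:rank2}]
We claim that
\begin{equation}\label{eq:Gbounds}
C^{-1}|T|^p\leq G(z)\leq C|z|^p\ .
\end{equation}
The function $G$ grows at most linearly. When $\varkappa=0$, both remaining terms of \eqref{eq:G} are nonnegative and nondecreasing as $z$ moves away from $0$. So it is enough to look near $z=0$. In case (1) we have $b>0$ and $Ka=0$, and $G$ is comparable to $z^4$. For the other weights of $\PSL_3(\R)$ we have $K=2$ and $a\neq0$, and $G\sim a^2z^2$.

In types $B_2$ and $G_2$, label the roots so that $\kappa_1=1$. Then $v=0$, $a=\pi_2$ and
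\[
G=\pi_2\big(z-2T+(r_1-1)zT\big)\ .
\]
Since $|z-2T|=|\int_0^zT^2|\leq zT$ and $r_1\geq3$, $G$ is comparable to $zT$. This proves \eqref{eq:Gbounds}.

The upper bound and \eqref{eq:Phi} show that the action of a $p$-Weil--Petersson curve is finite. Moreover $|Z/\mathsf t(Z)-E|=|T|$ and $2\mathsf t(Z)\mu=\mu_1+\mu_2$. So the lower bound gives $\mathcal J_p(\gamma)\leq C\cS(\gamma)$, and Proposition~\ref{pro:unparam} finishes the proof.
\end{proof}

\section{Optimality}

\subsection{Split groups and hyperconvex curves}
We prove Theorem~\ref{theo:converse}. One direction is Theorem~\ref{theo:finite}. For the other, note that
\begin{equation}\label{eq:elementary}
\min\big(|e^f-1|,|e^f-1|^2\big)\leq C(e^f-1-f)\ .
\end{equation}
By \eqref{eq:split}, $|Z-E|=\max_i|e^{f_i}-1|$. So the first assertion follows from Proposition~\ref{pro:invariant}. The second assertion follows from the next proposition, whose first step is in the spirit of the $\beta$-numbers of \cite{Bishop}.

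\begin{proposition}
Let $\G=\PSL_N(\R)$, $\omega=\omega_1$, and let $\gamma$ be regular. If $\int_\bA(e^f-1-f)\,\mu$ is finite, then $\gamma$ is Weil--Petersson.
\end{proposition}
\begin{proof}
Here $\hat\G=\mathsf{PGL}_N(\R)$ and $\lambda=N-1$. Let $\xi(t)$ and $\xi^*(t)$ be the line and the hyperplane of $\gamma(t)$. Up to exchanging $x$ and $y$, the crossratio is the alternating product of $|\langle\xi^*(x),\xi(y)\rangle|$. Let $\xi_0(t)$ be the line of $\exp(tE)p_0$, which describes a Veronese curve.

\medskip
\noindent{\sc First step:} approximation by Veronese curves.

Let $A_I$ be the increasing affine map sending $[0,1]$ to the dyadic interval $I$. Let $m_I$ be the integral of $|e^f-1|\,\mu$ over $A_I[-2,-1]\times A_I[0,2]$. These boxes have equal mass and bounded overlap. By \eqref{eq:elementary} and Jensen's inequality $\sum\min(m_I,m_I^2)<\infty$, and so $\sum m_I^2<\infty$.

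Fix distinct points $t_1,\dots,t_N$ in $[-2,-1]$. The hyperplanes $\xi^*(A_It_i)$ are independent by positivity, and define homogeneous coordinates. These coordinates of $\xi(A_It)$ do not vanish for $t\in[0,2]$. Consider the crossratio of the rectangle with corners $(A_It_1,A_I0)$ and $(A_It_i,A_It)$. It shows that, after rescaling the coordinates,
\[
\xi(A_It)=\big[(t-t_i)^{N-1}e^{O(m_I)}\big]_{1\leq i\leq N}\ .
\]
Hence there is $g_I\in\hat\G$ with $g_I^{-1}\xi(A_It)=\xi_0(t)+O(m_I)$ on $[0,2]$.

Call $J$ a {\em successor} of $I$ if it is a half of $I$ or the next interval of the same length. Then $A_I^{-1}A_J$ is $t\mapsto t_0+rt$, with $(t_0,r)$ equal to $(0,\frac12)$, $(\frac12,\frac12)$ or $(1,1)$. Any $N+1$ points of $\xi_0$ form a projective frame. So, when $m_I+m_J$ is small,
\begin{equation}\label{eq:frames}
g_J=g_I\exp(t_0E)\,\delta_r\,\big(1+O(m_I+m_J)\big)\ .
\end{equation}

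\medskip
\noindent{\sc Second step:} decomposing the frames.

Fix a small $\epsilon>0$ and a dyadic interval $I_0$ so short that $m_I\leq\epsilon$ whenever $|I|\leq|I_0|$. Change coordinates so that $I_0=[0,1]$ and $g_{I_0}=1$. We show by induction that for $I\subset I_0$
\[
g_I=n_I\,a_I\,\delta_{|I|}\exp(V_I)\ ,\qquad n_I\in\U\ ,\quad a_I\in\mL\ ,\quad V_I\in\g_{<0}\ ,\quad\|V_I\|=O(\epsilon)\ .
\]
Let $\eta_I$ be the sum of $\|V_I\|$, $m_I$ and the $m_J$ of the three successors. Insert the expression of $g_I$ in \eqref{eq:frames}, move $\exp(V_I)$ to the right of $\exp(t_0E)\delta_r$, and use the Gauss decomposition near the identity. We find a decomposition of $g_J$, necessarily unique, with
\begin{gather}
n_I^{-1}n_J=(a_I\delta_{|I|})\cdot\big(\exp(t_0E)+O(\eta_I)\big)\ ,\qquad a_I^{-1}a_J=1+O(\eta_I)\ ,\label{eq:na}\\
V_J=\big((\delta_{1/r}\exp(-t_0E))\cdot V_I\big)_{<0}+O\big(m_I+m_J+\|V_I\|^2\big)\ .\notag
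\end{gather}
Give $\g_{-j}$ the weight $M^j$ in the norm on $\g_{<0}$, with $M$ large. The map induced by $\ad E$ then has small norm, while $\delta_2$ has norm $\frac12$. For $\epsilon$ small and $J$ a half of $I$, we get
\[
\|V_J\|\leq\tfrac23\|V_I\|+C(m_I+m_J)\ .
\]
This closes the induction. Since $2(\frac23)^2<1$, summing generation by generation also gives $\sum\eta_I^2<\infty$.

\medskip
\noindent{\sc Final step:} the velocity.

Put $c_I=a_I\cdot E$. By \eqref{eq:na}, $d(c_I,c_J)\leq C\eta_I$ for successors inside $I_0$. Apply the estimates in the proof of Lemma~\ref{lem:dyadic}, with $\eta_I$ in place of $m_I$. They show that the step functions equal to $c_I$ on the intervals of one generation converge, almost everywhere and in $L^1$, to a map $X:[0,1]\to\Omega$, and that $d(X(x),X(y))$ belongs to $L^2([0,1]^2,\mu)$.

For $\epsilon$ small, $|c_I|\leq|I|^{-1/2}$. The norm of $a_I\delta_{|I|}$ on $\g_j$ is $O(|I|^j|c_I|^j)$ for $j>0$. So for consecutive intervals, \eqref{eq:na} gives
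\[
\log(n_I^{-1}n_J)=|I|\big(c_I+O(\eta_I|c_I|)\big)\ ,
\]
and for a half $J$ of $I$ it gives $n_I^{-1}n_J=1+O(|I|^{1/2})$. Thus the piecewise exponential paths through the $n_I$ of one generation converge uniformly to a development $n$ of $X$. Since $a_I\delta_{|I|}$ contracts a neighborhood of $\xi_0(0)$, we have $\xi(A_I0)=n_I(1+o(1))\,\xi_0(0)$. Hence $\xi(t)=n(t)\,\xi_0(0)$.

Along a curve with velocity in $\Omega$, the $i$-dimensional subspace of the flag and its derivative span the next subspace almost everywhere. So the line determines the flag, and $\gamma(t)=n(t)p_0$ on $I_0$.

Extend $X$ to $\R$ by the projective reflection fixing $0$ and $1$, which keeps $\cE_2$ finite. Then \eqref{eq:Phi} shows that the integral \eqref{eq:invariant}, with $p=2$, converges on $I_0\times I_0$. Every point of $\Rp$ is interior to such an $I_0$ for a suitable affine coordinate, so it converges near the diagonal. Away from the diagonal, $|Z-E|\,\mu\leq\mu+\sum\mu_i$ has finite mass. Proposition~\ref{pro:invariant} concludes.
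\end{proof}

\subsection{Oscillating curves}
We return to a general positive flag manifold. Let $\psi$ be smooth, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Fix $V_1,V_2\in\g_1$ and $A>0$. For large $k$, let $\gamma_k$ be the curve with tame velocity $X=E+\alpha$, where
\[
\alpha(t)=\epsilon\,\psi(t)\,(\cos(kt)V_1+\sin(kt)V_2)\ ,\qquad\epsilon^2k=A\ .
\]
A superscript $(1)$ denotes the part of a quantity that is linear in $\alpha$. The mixed derivative of $\phi$ at $(E,E)$ is
\[
\q(V,W)=\lambda^{-1}\bb(V,W)-\lambda^{-2}\bb(V,E)\,\bb(E,W)\ .
\]

\begin{lemma}\label{lem:oscillation}
As $k\to\infty$,
\[
8\cS(\gamma_k)=-\frac{A^2}2\Big(\int\psi^2\Big)^2\det\big(\q(V_i,V_j)\big)+Q_k+o(1)\ ,
\]
where $Q_k=\cQ(f^{(1)})-2\int_\bA(f^{(1)})^2\mu$. Moreover $|Q_k|\leq CA$, with $C$ independent of $A$.
\end{lemma}
\begin{proof}
Put $\varrho=(1+k|x-y|)^{-1}$. Let $\varpi$ equal $k\varrho$ if $x$ or $y$ lies in $[-1,1]$, equal $\varrho/|x-y|$ if they lie on opposite sides of this interval, and vanish otherwise. Then $\int_{\R^2}\varpi^2=O(k)$.

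The primitive of $s\mapsto\alpha(x+s(y-x))$ is $O(\epsilon\varrho)$ on $[0,1]$. An integration by parts in Duhamel's formula gives $\nu-\exp E=O(\epsilon\varrho)$, and the same bound at intermediate times. Inserting this bound in Duhamel's formula gives $\nu-\exp E-\nu^{(1)}=O(\epsilon^2\varrho)$. For the derivatives, differentiate the development when $k|x-y|\leq1$, and use \eqref{eq:dnu} otherwise. We get $\nabla\nu=O(\epsilon\varpi)$ and $\nabla(\nu-\nu^{(1)})=O(\epsilon^2\varpi)$.

Write $f=F+R$ with $F=\phi(X(x),X(y))$. Recalling that $f$ vanishes on the diagonal, we deduce that $R=O(\epsilon\varrho)$ and
\[
|\nabla R|+\frac{|f|}{|x-y|}=O(\epsilon\varpi)\ ,\qquad|\nabla(R-R^{(1)})|+\frac{|f-f^{(1)}|}{|x-y|}=O(\epsilon^2\varpi)\ .
\]
The function $F^{(1)}$ is a sum of functions of one variable, so $\cQ(R^{(1)})=\cQ(f^{(1)})$. Hence $Q_k=O(\epsilon^2k)$ and
\[
\cQ(R)-4\int_\bA(e^f-1-f)\,\mu=Q_k+O(\epsilon^3k)\ .
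\]
The function $F_{xy}$ is $O(\epsilon^2k^2)$ and supported in $[-1,1]^2$. So the cross term $-2\int RF_{xy}$ in $\cQ(f)$ is $O(\epsilon^3k\log k)$.

It remains to compute $\cQ(F)$. Up to functions of one variable, $F$ equals $\q(\alpha(x),\alpha(y))$ plus a function supported in $[-1,1]^2$ with gradient $O(\epsilon^3k)$. Write $\alpha=\alpha_1V_1+\alpha_2V_2$. The matrix $(\int\alpha_i\dot\alpha_j)$ is antisymmetric, and $\int\alpha_1\dot\alpha_2=\frac A2\int\psi^2$. Therefore
\[
\cQ(F)=-2\det\big(\q(V_i,V_j)\big)\Big(\int\alpha_1\dot\alpha_2\Big)^2+O(\epsilon^5k^2)\ .
\]
All three errors tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:sharp}]
For fixed $A$ and $\beta<1/2$, the $C^\beta$ norm of $\alpha$ is $O(k^{\beta-1/2})$. To construct the sequence, it is therefore enough to find $V_1$ and $V_2$ such that $\liminf_k|\cS(\gamma_k)|$ tends to infinity with $A$, and to extract diagonally.

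Let $B$ be the Killing form, and write $\omega=B(H_\omega,\cdot)$ with $H_\omega$ central in $\g_0$. Then
\begin{equation}\label{eq:killing}
\bb(V,W)=-\sum_{\theta\in\Theta}\theta(H_\omega)\,B(V^\w,W_\theta)\ .
\end{equation}
So the rank of $\bb$ is the sum of $\dim\mathfrak u_\theta$ over the $\theta$ with $\theta(H_\omega)\neq0$.

\medskip
\noindent{\sc First case:} $\bb$ has rank at least three.

Then $\q$ has rank at least two, so $\q(V,W)$ is an irreducible polynomial that involves both $V$ and $W$. By unique factorization, $\q(V,W)\q(W,V)$ and $\q(V,V)\q(W,W)$ are different polynomials. Choose $V_1$ and $V_2$ for which the determinant in Lemma~\ref{lem:oscillation} is nonzero. The term in $A^2$ then dominates.

For the Shilov boundary of a simple Hermitian group of tube type, $\w$ is the symmetry of the tube domain $\g_1+i\Omega$ at $iE$. It thus acts on $\g$ as a Cartan involution, and $\bb$ is symmetric and positive definite by \eqref{eq:killing}. In rank at least two, $\dim\g_1\geq3$. Taking $V_1$ and $V_2$ independent and $\bb$-orthogonal to $E$ makes the determinant positive, and the action tends to $-\infty$.

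\medskip
\noindent{\sc Second case:} $(\ad E)^2H_\omega\neq0$.

For some $m\geq2$, $H_\omega$ has a nonzero component in the sum $\mathfrak m$ of the irreducible $\iota$-submodules of $\g$ of dimension $2m+1$. Since $\bb(E,V)=B(H_\omega,[V,\bar E])$, there is $V_1\in\mathfrak m\cap\g_1$ with $\bb(E,V_1)\neq0$. Take $V_2=0$.

By Duhamel's formula, $\nu^{(1)}\exp(-E)$ lies in $\mathfrak m$. So does $\ell^{(1)}$, which is the degree zero part of its conjugate by $\exp(E)\w$. Hence
\[
\Xi^{(1)}=[\alpha(x)^\w,E]-[\bar E,\alpha(y)]+[\bar E,[E,\ell^{(1)}]]
\]
lies in $\mathfrak m\cap\g_0$, where $\ad\bar E\,\ad E$ acts by $m(m+1)$. Linearizing \eqref{eq:toda} gives $\ell^{(1)}_{xy}=-\Xi^{(1)}/(x-y)^2$. Since $\lambda f^{(1)}=\omega(\Xi^{(1)})$, we get
\[
-f^{(1)}_{xy}=\frac{m(m+1)}{(x-y)^2}\,f^{(1)}\ ,\qquad Q_k=\big(m(m+1)-2\big)\int_\bA(f^{(1)})^2\mu\ .
\]
On $[-\frac12,\frac12]^2$ we have $f^{(1)}=\epsilon(c\cos ky+c'\cos kx)+O(\epsilon\varrho)$, with $c=\bb(E,V_1)/\lambda\neq0$. Integrate over the strip $M\leq k(y-x)\leq2M$, where $M$ is a large fixed multiple of $2\pi$. This gives $Q_k\geq A/C$ for large $k$, with $C$ independent of $A$, as required.

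\medskip
\noindent{\sc Remaining case.} Here
\[
0=(\ad E)^2H_\omega=\sum_{\{\theta,\theta'\}}\big(\theta(H_\omega)-\theta'(H_\omega)\big)[E_\theta,E_{\theta'}]\ .
\]
By (P3), $\theta(H_\omega)$ is constant on each simple factor. So $H_\omega$ is proportional to $H$ on each factor, and $\dim\g_1=\operatorname{rank}\bb\leq2$. By the classification in \cite{GW}, $\dim\g_1\leq2$ only for the full flag manifolds of split groups of rank at most two. We are thus in an exceptional case.

Conversely, consider an exceptional case. In rank two, \eqref{eq:G} has $Ka=0$, and so $|G(z)|\leq C|z|^3$. A sequence as in the theorem is dominated by a single $D\in L^3(\mu)$, so its actions are bounded by \eqref{eq:Phi}. For $\psld$ the action vanishes: take $\kappa_2=0$ in type $A_1\times A_1$, which gives $G=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGLPW} J.~Beyrer, O.~Guichard, F.~Labourie, B.~Pozzetti and A.~Wienhard, \emph{Positivity, cross-ratios, photons, and the Collar Lemma}, arXiv:2409.06294.
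\bibitem{Bishop} C.~J. Bishop, \emph{Weil--Petersson curves, $\beta$-numbers, and minimal surfaces}, Ann. of Math. \textbf{202} (2025).
\bibitem{Blatt} S.~Blatt, \emph{Boundedness and regularizing effects of O'Hara's knot energies}, J. Knot Theory Ramifications \textbf{21} (2012).
\bibitem{BN} H.~Brezis and H.-M. Nguyen, \emph{On a new class of functions related to VMO}, C. R. Math. Acad. Sci. Paris \textbf{349} (2011).
\bibitem{BBVW} M.~Bridgeman, K.~Bromberg, F.~Vargas Pallete and Y.~Wang, \emph{Universal Liouville action as a renormalized volume and its gradient flow}, arXiv:2311.18767.
\bibitem{DMSST} F.~Diaf, A.~Moriani, R.~Sma\"i, G.~A. Smith and E.~Trebeschi, \emph{Weil--Petersson homeomorphisms, minimal lagrangian diffeomorphisms, and maximal surfaces in anti-de Sitter space}, arXiv:2604.17804.
\bibitem{GW} O.~Guichard and A.~Wienhard, \emph{Generalizing Lusztig's total positivity}, Invent. Math. \textbf{239} (2025), arXiv:2208.10114.
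\bibitem{LT} F.~Labourie and J.~Toulisse, \emph{Quasicircles and quasiperiodic surfaces in pseudo-hyperbolic spaces}, arXiv:2010.05704.
\bibitem{LTW} F.~Labourie, J.~Toulisse and Y.~Wang, \emph{Lorentz--Epstein surfaces and a Liouville action for positive curves}, arXiv:2603.09598.
\bibitem{Martino} D.~Martino, \emph{Comparison between renormalized volume and area in the Weil--Petersson topology}, arXiv:2609.03723.
\bibitem{Toda} A.~V. Razumov and M.~V. Saveliev, \emph{Differential geometry of Toda systems}, arXiv:hep-th/9311167.
\bibitem{RS} J.~M. Riestenberg and P.~Smillie, \emph{Harmonic maps to Hadamard spaces and a universal higher Teichm\"uller space}, arXiv:2511.11469.
\bibitem{Shen} Y.~Shen, \emph{Weil--Petersson Teichm\"uller space}, Amer. J. Math. \textbf{140} (2018).
\bibitem{Sturm} K.-T. Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. \textbf{338} (2003).
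\bibitem{TT} L.~A. Takhtajan and L.-P. Teo, \emph{Weil--Petersson metric on the universal Teichm\"uller space}, Mem. Amer. Math. Soc. \textbf{183} (2006).
\bibitem{WM} H.~Wei and K.~Matsuzaki, \emph{The $p$-integrable Teichm\"uller space for $p\geq1$}, arXiv:2210.04720.
\end{thebibliography}
\end{document}
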